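\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\dist}[2]{\|{#1}\|_{#2}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Var}{\mathbf{Var}}
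\newcommand{\Conc}{\Con_{\mathrm{c}}}

\begin{document}

\title[Containment of congruence classes]{Functorial liftings and decidability for congruence classes of varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{congruence class} $\Conc\cV$ of a variety~$\cV$ consists of the $(\vee,0)$-semilattices of compact congruences of the members of~$\cV$. We give a finite criterion for the containment $\Conc\cV\subseteq\Conc\cW$.

Let $\cV$ be locally finite, and let $\cW$ be a variety of finite similarity type in which every algebra with finitely many congruences is finite. We prove that the containment holds if and only if it is induced by a functor from the pointed members of~$\cV$ to~$\cW$.

Now let $\cV$ and $\cW$ be finitely generated. Assume that $\cW$ is congruence-distributive, or congruence-modular and residually small, or a variety of groups, of associative rings, or of Lie rings. We prove that it is enough to define the functor on a finite category of computable size. Hence the containment is decidable in all these cases.
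\end{abstract}
\maketitle

\section{Introduction}

The congruences of an algebra~$A$ form an algebraic lattice $\Con A$, whose compact elements form a $(\vee,0)$-semilattice $\Conc A$. Each of these two structures determines the other. The \emph{congruence class} of a variety~$\cV$ is the class $\Conc\cV$ of all isomorphic copies of the semilattices $\Conc A$, for $A\in\cV$.

Describing a congruence class is very difficult, as Wehrung's solution \cite{CLP} of Dilworth's problem shows. Much of the theory is therefore concerned with comparing two of them. Let $\cV$ and $\cW$ be varieties, possibly of different similarity types. The following questions are the starting point of \cite{G3}; the second one follows the approach of Pudl\'ak \cite{Pudl}.
\begin{itemize}
\item[$\mathbf{(Q1)}$] Is $\Conc\cV$ contained in $\Conc\cW$?
\item[$\mathbf{(Q1')}$] Is the image under $\Conc$ of every diagram of~$\cV$ naturally equivalent to the image of a diagram of~$\cW$?
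\end{itemize}
The \emph{critical point} $\crit(\cV;\cW)$ is the least cardinality of a member of $\Conc\cV$ outside $\Conc\cW$, or $\infty$ if there is none (cf. \cite{CLPSurv,G1}).

The answer to $\mathbf{(Q1)}$ cannot be read off the small members of the two classes. Plo\v{s}\v{c}ica \cite{Plos} found finitely generated varieties of bounded lattices whose congruence classes first differ in cardinality~$\aleph_2$. On the other hand, quite different varieties can have the same congruence class. This is the case for distributive lattices, Boolean rings, and the variety of rings generated by the three-element field.

A variety is \emph{congruence-proper} if all its members with a finite congruence lattice are finite. Every finitely generated congruence-modular variety has this property. The following results are the closest to ours.
\begin{itemize}
\item Condensates \cite{G1,GiWe} turn a counterexample to $\mathbf{(Q1')}$, indexed by a finite lattice, into a counterexample to $\mathbf{(Q1)}$. For finite algebras and a congruence-proper $\cW$ of finite type, the counterexample has cardinality at most $\aleph_{d-1}$, where $d$ is the order-dimension of the index lattice \cite[Section~9]{G3}.
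\item Let $\cV$ and $\cW$ be locally finite. Assume that the congruence lattice of any finite member of~$\cV$ is represented by only finitely many members of~$\cW$ up to isomorphism, all finite. Gillibert \cite{G5} proved that $\crit(\cV;\cW)$ is then either at most $\aleph_2$ or equal to~$\infty$.
\item For varieties of \emph{lattices}, such that every simple member of~$\cW$ has a prime interval, Gillibert \cite{G4} proved that $\mathbf{(Q1)}$ has a positive answer only if $\cV$ is contained in~$\cW$ or in its dual.
\end{itemize}
The first two results locate a counterexample when there is one. They do not make it possible to recognize that there is none, since infinitely many diagrams would have to be tested. We know of no earlier decision procedure for $\mathbf{(Q1)}$ that applies to all finitely generated congruence-distributive varieties, or to all finitely generated varieties of groups or rings. Our main result provides one.

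\begin{theorem}\label{T:decide}
There is an algorithm that decides, given finite algebras $M$ and~$N$ of finite similarity types, whether $\Conc\Var M\subseteq\Conc\Var N$, provided that one of the following conditions holds:
\begin{enumerate}
\item $\Var N$ is congruence-modular and residually small \textup(for example, it is congruence-distributive, or it is a variety of modules\textup).
\item $N$ is a group, an associative ring, or a Lie ring.
\end{enumerate}
\end{theorem}

Nothing is assumed about~$M$. In case~(2) the variety $\Var N$ may have arbitrarily large subdirectly irreducible members.

The proof has two independent parts. The first one shows that a containment of congruence classes always has a uniform reason. We denote by $\cV_*$ the category of all members of~$\cV$ with a distinguished element, and by $F_\cV(\kappa)$ the free algebra of~$\cV$ on $\kappa$ generators.

\begin{theorem}\label{T:functor}
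Let $\cV$ be a locally finite variety and let $\cW$ be a congruence-proper variety of finite similarity type. The following statements are equivalent:
\begin{enumerate}
\item $\Conc\cV\subseteq\Conc\cW$.
\item $\Conc F_\cV(\aleph_2)\in\Conc\cW$.
\item There is a functor $\Psi\colon\cV_*\to\cW$ such that $\Conc\circ\Psi$ is naturally equivalent to $\Conc$.
\end{enumerate}
\end{theorem}

Thus $\mathbf{(Q1)}$ is equivalent to $\mathbf{(Q1')}$ for pointed diagrams indexed by arbitrary categories, with monoid actions and non-injective arrows allowed. The base point cannot be omitted (Example~\ref{Ex:point}). Under the finiteness assumption recalled above, the equivalence of (1) and~(2) is the subject of \cite{G5}. The idea of reaching $\aleph_2$ through free sets for mappings on pairs, together with Ramsey's Theorem, also comes from Gillibert's work. What we need from Theorem~\ref{T:functor} is statement~(3).

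The second part is a local-to-global theorem (Theorem~\ref{T:extend}). In the situation of Theorem~\ref{T:decide} we compute an integer~$k$ such that a functor as in~(3), defined only on the $k$-generated algebras, already implies~(1). We glue its values into an algebra $L(A)$, for each finite pointed algebra~$A$. The difficulty is to show that $L(A)$ has no unwanted congruence. Modularity reduces this to intervals of height two, and the assumption on~$N$ allows us to examine such an interval with boundedly many elements of~$A$.

Theorem~\ref{T:functor} is proved in Section~\ref{S:functor}. The local-to-global theorem occupies Sections~\ref{S:control} and~\ref{S:local}, and the algorithm is given in Section~\ref{S:algo}.

\section{Basic Concepts}

All algebras are nonempty. We write $\zero_A$ and $\one_A$ for the bounds of $\Con A$, and $\Theta(x,y)$ for the congruence generated by $(x,y)$. For a homomorphism $u\colon A\to A'$, the map $\Con u$ sends a congruence to the congruence generated by its image. Its right adjoint is the inverse image map $\sigma\mapsto u^{-1}\sigma$. The functor $\Conc$ preserves directed colimits. Two maps $u,u'\colon A\to A'$ \emph{agree modulo} $\sigma\in\Con A'$ if $(u(x),u'(x))\in\sigma$ for all $x\in A$.

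We write $\alpha\prec\beta$ if $\beta$ covers~$\alpha$, and $\hgt[\alpha,\beta]$ for the height of an interval. In a finite modular lattice all maximal chains have the same length, and the intervals $[\alpha\wedge\beta,\alpha]$ and $[\beta,\alpha\vee\beta]$ are isomorphic. We identify an integer~$n$ with $\set{0,\dots,n-1}$.

The base point of a member of $\cV_*$ is denoted by~$*$, and the arrows of $\cV_*$ preserve it. The free object of $\cV_*$ on a set~$X$ is denoted by $F(X)$; it is the free algebra of~$\cV$ on $X\sqcup\set{*}$. We fix full subcategories $\cC_0\subseteq\cC_1\subseteq\cdots$ of~$\cV_*$ such that $\cC_k$ contains exactly one copy of each quotient of $F(k)$. If $\cV$ is locally finite, then $\cC_k$ is a finite category of finite algebras.

\begin{definition}
A \emph{lifting} in~$\cW$ of a subcategory $\cC$ of~$\cV_*$ is a functor $\Phi\colon\cC\to\cW$, together with isomorphisms $\Conc C\to\Conc\Phi(C)$ that are natural in $C\in\cC$. We denote these isomorphisms by $\sigma\mapsto\sigma^\Phi$.
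\end{definition}

\begin{lemma}\label{L:basic}
Let $\cV$ be locally finite, let $\Phi$ be a lifting of~$\cC_k$, let $u,u'\colon C\to C'$ be arrows of~$\cC_k$, and let $\sigma\in\Con C'$.
\begin{enumerate}
\item $\Phi(u)^{-1}(\sigma^\Phi)=(u^{-1}\sigma)^\Phi$. In particular $\ker\Phi(u)=(\ker u)^\Phi$.
\item If $u$ and $u'$ agree modulo~$\sigma$, then $\Phi(u)$ and $\Phi(u')$ agree modulo~$\sigma^\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphisms carry $\Con u$ to $\Con\Phi(u)$, hence they also match the right adjoints of these maps. This is~(1). For~(2), choose an arrow $\pi$ of~$\cC_k$ with domain~$C'$ and kernel~$\sigma$. Then $\pi u=\pi u'$, so $\Phi(\pi)\Phi(u)=\Phi(\pi)\Phi(u')$, and the kernel of $\Phi(\pi)$ is~$\sigma^\Phi$.
\end{proof}

We shall use the following results of Freese and McKenzie \cite[Theorems~10.15 and~10.16]{FM}.

\begin{theorem}\label{T:FM}
Let $N$ be an algebra with $n$ elements such that $\Var N$ is congruence-modular.
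\begin{enumerate}
\item If $B\in\Var N$ and $\alpha\prec\beta$ in $\Con B$, then each $\beta$-class contains at most~$n$ classes of~$\alpha$. In particular, if $\Con B$ has finite height~$h$, then $\card B\le n^h$.
\item If $\Var N$ is residually small, then its subdirectly irreducible members have at most $s(n)$ elements, where $s$ is a fixed computable function.
\end{enumerate}
\end{theorem}

In the congruence-distributive case, J\'onsson's Lemma \cite{Jons} gives the bound~$n$ in~(2). We also need a theorem of Hajnal and M\'at\'e \cite{HajMat}, see also \cite[Theorem~46.2]{EHMR}.

\begin{theorem}\label{T:HM}
Let $G$ assign a finite subset of~$\omega_2$ to each two-element subset of~$\omega_2$. There are arbitrarily large finite sets $H\subseteq\omega_2$ such that $\zeta\notin G(\set{\xi,\eta})$ for all distinct $\xi,\eta,\zeta\in H$.
\end{theorem}

\section{From a semilattice to a functor}\label{S:functor}

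In this section we prove Theorem~\ref{T:functor}. We fix $\cV$ and~$\cW$ as in that theorem, an algebra $B\in\cW$, and an isomorphism $\varepsilon\colon\Conc B\to\Conc F(\omega_2)$. The values of the functor will be finite quotients of~$B$.

\begin{definition}
A \emph{valuation} in a finite pointed algebra $A\in\cV_*$ is an arrow $\varphi\colon F(\omega_2)\to A$. Its \emph{support} is $\supp\varphi=\setm{i\in\omega_2}{\varphi(i)\ne*}$. We call $\varphi$ \emph{finite} if its support is finite. The \emph{sum} of a family of valuations in~$A$ with pairwise disjoint supports is the valuation that agrees with each of them on its support and sends the other generators to~$*$.

For $x,y\in B$ we put
\[
\dist{x,y}{\varphi}=(\Conc\varphi)\bigl(\varepsilon(\Theta(x,y))\bigr)\in\Con A.
\]
\end{definition}

The following properties are immediate.
\begin{enumerate}
\item[(V1)] $\dist{x,y}{u\varphi}=(\Con u)(\dist{x,y}{\varphi})$, for every arrow $u$ with domain~$A$ and finite codomain.
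\item[(V2)] For all $x,y\in B$ there is a finite set $Y(x,y)\subseteq\omega_2$ such that $\dist{x,y}{\varphi}$ depends only on the restriction of $\varphi$ to $Y(x,y)$. Indeed, $\varepsilon(\Theta(x,y))$ is generated by finitely many pairs, and these involve finitely many generators.
\item[(V3)] The relation $\dist{x,y}{\varphi}=\zero_A$ is the congruence of~$B$ that corresponds to $\ker\varphi$ under~$\varepsilon$. Denote the quotient by~$B_\varphi$. The value $\dist{x,y}{\varphi}$ depends only on the classes of $x$ and~$y$ in~$B_\varphi$.
\item[(V4)] If $\varphi$ is surjective, then there is an isomorphism $\Con B_\varphi\to\Con A$ that sends the congruence generated by the classes of $x$ and~$y$ to $\dist{x,y}{\varphi}$. In particular $B_\varphi$ is finite, as $\cW$ is congruence-proper.
\end{enumerate}

We first show that the size of $B_\varphi$ has a stable maximal value.

\begin{lemma}\label{L:size}
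For each finite $A\in\cV_*$ there are a positive integer $n(A)$ and a set $Z_A\subseteq\omega_2$, of cardinality at most~$\aleph_1$, with the following properties.
\begin{enumerate}
\item If $\varphi$ is a finite surjective valuation in~$A$ whose support avoids~$Z_A$, then $\card B_\varphi\le n(A)$.
\item For each $Z\subseteq\omega_2$ of cardinality at most~$\aleph_1$, there is a finite surjective valuation $\varphi$ in~$A$ whose support avoids~$Z$ and such that $\card B_\varphi=n(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $n$ \emph{frequent} if every set of cardinality at most~$\aleph_1$ is avoided by the support of some finite surjective valuation $\varphi$ in~$A$ with $\card B_\varphi\ge n$. The integer~$1$ is frequent, and every integer below a frequent one is frequent. It suffices to prove that there is a largest frequent integer $n(A)$; then take for $Z_A$ a set witnessing that $n(A)+1$ is not frequent.

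Assume that all positive integers are frequent. For each $n$ there are finite surjective valuations $\varphi_{n,\xi}$, for $\xi<\omega_1$, with pairwise disjoint supports and with quotients of size at least~$n$. By~(V2) there is a finite set $Y_{n,\xi}\supseteq\supp\varphi_{n,\xi}$ such that $\card B_\varphi\ge n$ for every valuation $\varphi$ that agrees with $\varphi_{n,\xi}$ on $Y_{n,\xi}$. By the $\Delta$-system Lemma we can assume that, for each~$n$, the sets $Y_{n,\xi}$ form a $\Delta$-system with root~$R_n$. The set $R=\bigcup_n R_n$ is countable.

Choose $\xi_1,\xi_2,\dots$ recursively, writing $\varphi_n=\varphi_{n,\xi_n}$ and $Y_n=Y_{n,\xi_n}$, so that
\[
\supp\varphi_n\cap\Bigl(R\cup\bigcup_{j<n}Y_j\Bigr)=\varnothing
\quad\text{and}\quad
(Y_n\setminus R_n)\cap\bigcup_{j<n}\supp\varphi_j=\varnothing.
\]
At each step only countably many indices are excluded. Then $Y_n$ avoids $\supp\varphi_j$ for all $j\ne n$. Hence the sum $\varphi$ of all the $\varphi_n$ is defined, and agrees with $\varphi_n$ on~$Y_n$ for each~$n$. So $\varphi$ is surjective and $B_\varphi$ is infinite, in contradiction with~(V4).
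\end{proof}

\begin{lemma}\label{L:finitecat}
For each $k<\omega$, the category $\cC_k$ has a lifting $\Phi$ in~$\cW$ such that the universe of $\Phi(A)$ is $n(A)$, for each $A\in\cC_k$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{L:size}(2), choose recursively, for $\xi<\omega_2$, a finite set $X_\xi\subseteq\omega_2$ and surjective valuations $\varphi_{\xi,A}$ in~$A$, for $A\in\cC_k$, such that:
\begin{itemize}
\item the sets $X_\xi$ are pairwise disjoint and avoid $Z_A$ for all $A\in\cC_k$;
\item $\supp\varphi_{\xi,A}\subseteq X_\xi$ and $\card B_{\varphi_{\xi,A}}=n(A)$.
\end{itemize}
Let $e_{\xi,A}\colon n(A)\to B$ enumerate a set of representatives for $B_{\varphi_{\xi,A}}$. Transporting the structure of this quotient, we get an algebra $\Phi(A)\in\cW$ on $n(A)$ and, by~(V4), an isomorphism
\[
\varepsilon_A\colon\Con\Phi(A)\to\Con A,\qquad
\Theta(i,j)\mapsto\dist{e_{\xi,A}(i),e_{\xi,A}(j)}{\varphi_{\xi,A}}.
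\]
As $\cW$ has finite type, there are finitely many possibilities for these data. After thinning out the index set, we can assume that they do not depend on~$\xi$.

Let $E_\xi$ be the finite subset of~$B$ consisting of all the elements $e_{\xi,A}(i)$ and of the values of the basic operations on these elements. Put
\[
G(\set{\xi,\eta})=\setm{\zeta<\omega_2}{X_\zeta\cap Y(x,y)\ne\varnothing\text{ for some }x,y\in E_\xi\cup E_\eta}.
\]
Let $H$ be a set given by Theorem~\ref{T:HM}, with at least three elements. By~(V2) it has the following property.
\begin{enumerate}
\item[(F)] Let $\xi,\eta\in H$, possibly equal, let $x,y\in E_\xi\cup E_\eta$, and let $\chi$ be a valuation with support in $\bigcup_{\zeta\in H}X_\zeta$. Then $\dist{x,y}{\chi}$ does not change if the values of~$\chi$ outside $X_\xi\cup X_\eta$ are replaced by~$*$.
\end{enumerate}

Let $\xi<\eta$ in~$H$ and let $u\colon A\to A'$ be an arrow of~$\cC_k$. Put $\chi=u\varphi_{\xi,A}+\varphi_{\eta,A'}$. It follows from (F) and~(V1) that
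\begin{align}
\dist{x,y}{\chi}&=(\Con u)(\dist{x,y}{\varphi_{\xi,A}}),&&\text{for all }x,y\in E_\xi,\label{E:left}\\
\dist{x,y}{\chi}&=\dist{x,y}{\varphi_{\eta,A'}},&&\text{for all }x,y\in E_\eta.\label{E:right}
\end{align}
So $e_{\xi,A}$ induces a homomorphism $\Phi(A)\to B_\chi$, and $e_{\eta,A'}$ induces an embedding $\Phi(A')\to B_\chi$. By Lemma~\ref{L:size}(1), $\card B_\chi\le n(A')$, thus this embedding is an isomorphism. We obtain a homomorphism $\Phi_{\xi,\eta}(u)\colon\Phi(A)\to\Phi(A')$, characterized by
\[
\Phi_{\xi,\eta}(u)(i)=j\quad\Longleftrightarrow\quad\dist{e_{\xi,A}(i),e_{\eta,A'}(j)}{\chi}=\zero_{A'}.
\]
If it sends $i,i'$ to $j,j'$, then (V3), \eqref{E:left}, and \eqref{E:right} give $\varepsilon_{A'}(\Theta(j,j'))=(\Con u)(\varepsilon_A(\Theta(i,i')))$. Therefore
\begin{equation}\label{E:natural}
\varepsilon_{A'}\circ\Con\Phi_{\xi,\eta}(u)=(\Con u)\circ\varepsilon_A.
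\end{equation}

Now let $\xi<\eta<\zeta$ in~$H$, and let $u\colon A\to A'$ and $v\colon A'\to A''$. We claim that
\begin{equation}\label{E:compose}
\Phi_{\eta,\zeta}(v)\circ\Phi_{\xi,\eta}(u)=\Phi_{\xi,\zeta}(vu).
\end{equation}
Let $i<n(A)$, $j=\Phi_{\xi,\eta}(u)(i)$, and $l=\Phi_{\eta,\zeta}(v)(j)$. Put $x=e_{\xi,A}(i)$, $y=e_{\eta,A'}(j)$, $z=e_{\zeta,A''}(l)$, and
\[
\psi=vu\varphi_{\xi,A}+v\varphi_{\eta,A'}+\varphi_{\zeta,A''}.
\]
By (F) and~(V1), both $\dist{x,y}{\psi}$ and $\dist{y,z}{\psi}$ are zero, hence so is $\dist{x,z}{\psi}$. By~(F) again, the middle summand of~$\psi$ can be deleted in the last expression. This means that $\Phi_{\xi,\zeta}(vu)(i)=l$, and proves~\eqref{E:compose}.

The assignment $u\mapsto\Phi_{\xi,\eta}(u)$ ranges over a finite set that does not depend on~$H$. If $H$ is large enough, Ramsey's Theorem gives $\xi<\eta<\zeta$ in~$H$ such that $\Phi_{\xi,\eta}=\Phi_{\eta,\zeta}=\Phi_{\xi,\zeta}$. Denote this assignment by~$\Phi$. It preserves composition, by~\eqref{E:compose}. So $\Phi(\id_A)$ is idempotent; it is one-to-one by~\eqref{E:natural}, hence it is the identity. Thus $\Phi$ is a functor, and \eqref{E:natural} shows that it is a lifting.
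\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:functor}}]
The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(1)$ holds because every algebra can be given a base point.

Assume (2), and fix $B$ and $\varepsilon$ as above. The integers $n(A)$ do not depend on~$k$. For each~$k$, the liftings of $\cC_k$ with universes $n(A)$ form a finite set, which is nonempty by Lemma~\ref{L:finitecat}. By K\"onig's Lemma, $\bigcup_k\cC_k$ has a lifting. Hence the equivalent category of all finite members of~$\cV_*$ has a lifting~$\Phi$.

For $A\in\cV_*$, let $\Psi(A)$ be the directed colimit of the algebras $\Phi(C)$, where $C$ ranges over the finite pointed subalgebras of~$A$. For an arrow $u\colon A\to A'$, let $\Psi(u)$ be induced by the images under $\Phi$ of the restrictions $C\to u(C)$. This defines a functor. As $\cV$ is locally finite and $\Conc$ preserves directed colimits, the isomorphisms $\Conc C\to\Conc\Phi(C)$ induce a natural equivalence $\Conc\to\Conc\circ\Psi$.
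\end{proof}

A diagram indexed by a category with an initial object can be given compatible base points. So we obtain the following consequence, in which neither the algebras nor the index category need be finite.

\begin{corollary}
Let $\cV$ and $\cW$ be as in Theorem~\textup{\ref{T:functor}}, and let $\vec A$ be a diagram of~$\cV$ indexed by a category with an initial object. If there is no diagram $\vec B$ of~$\cW$ with $\Conc\circ\vec B\cong\Conc\circ\vec A$, then $\crit(\cV;\cW)\le\aleph_2$.
\end{corollary}

\begin{example}\label{Ex:point}
One cannot replace $\cV_*$ by $\cV$ in Theorem~\ref{T:functor}(3). Let $\cV$ be the variety of sets and $\cW$ the variety of pointed sets; they have the same congruence class. Assume that $\Psi\colon\cV\to\cW$ satisfies $\Conc\circ\Psi\cong\Conc$, and let $A$ be a three-element set. Then $\Psi(A)$ has three elements. All its automorphisms fix the congruence that identifies the two elements other than the base point. However, no atom of $\Con A$ is fixed by all permutations of~$A$, a contradiction.
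\end{example}

\section{Controlled varieties}\label{S:control}

We now isolate the property of the target variety that is needed for the second part of the proof. It says that a congruence of height two can be examined in any subalgebra that covers a certain small quotient.

\begin{definition}\label{D:control}
Let $f$ be a positive integer. A congruence-modular variety~$\cW$ is \emph{$f$-controlled} if for every finite $B\in\cW$ and every $\beta\in\Con B$ with $\hgt[\zero_B,\beta]\le2$, there is $\theta\in\Con B$ such that $\card(B/\theta)\le f$ and the following holds:
\begin{enumerate}
\item[(C)] Let $B_0$ be a subalgebra of~$B$ that meets every $\theta$-class, and let $\beta_0\in\Con B_0$ generate~$\beta$ in~$B$. Then every nonzero congruence $\gamma\le\beta$ of~$B$ contains a pair $(x,y)\in\beta_0$ with $x\ne y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:control1}
Let $\cW$ be a congruence-modular variety whose subdirectly irreducible members have at most $s$ elements. Then $\cW$ is $s^2$-controlled.
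\end{lemma}

\begin{proof}
Let $B$ and $\beta$ be as in Definition~\ref{D:control}. Every nonzero congruence of~$B$ is lowered strictly by its meet with some meet-irreducible congruence. Hence there is a meet $\theta$ of at most two meet-irreducible congruences such that $\beta\wedge\theta=\zero_B$. We have $\card(B/\theta)\le s^2$.

Let $B_0$, $\beta_0$, and $\gamma$ be as in~(C). Denote by $\theta_0$ and $\gamma_0$ the restrictions to~$B_0$ of $\theta$ and $\gamma\vee\theta$. The inclusion induces an isomorphism $B_0/\theta_0\cong B/\theta$. As $\beta_0$ generates~$\beta$, the restriction of $\beta\vee\theta$ to~$B_0$ is $\beta_0\vee\theta_0$. As $\gamma\not\le\theta$, it follows that
\[
\theta_0<\gamma_0\le\beta_0\vee\theta_0.
\]
By the modularity of $\Con B_0$ we get $\gamma_0=\theta_0\vee(\gamma_0\wedge\beta_0)$, thus $\gamma_0\wedge\beta_0$ is nonzero. By the modularity of $\Con B$, it is contained in $(\gamma\vee\theta)\wedge\beta=\gamma\vee(\theta\wedge\beta)=\gamma$.
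\end{proof}

\begin{lemma}\label{L:control2}
Let $N$ be a group, an associative ring, or a Lie ring, with $n$ elements. Then $\Var N$ is $f$-controlled for $f=n^{4n^2}$.
\end{lemma}

\begin{proof}
We use the word \emph{ideal} for normal subgroups as well. Let $B$ and $\beta$ be as in Definition~\ref{D:control}, and let $I$ be the ideal of~$\beta$. By Theorem~\ref{T:FM}(1), $\card I\le n^2$.

Let $J$ be the centralizer of~$I$ if $B$ is a group or a Lie ring, and the two-sided annihilator of~$I$ if $B$ is an associative ring. In each case $J$ is an ideal. The coset of an element modulo~$J$ is determined by one or two maps from $I$ to~$I$, so $\card(B/J)\le(n^2)^{2n^2}=f$. Let $\theta$ be the congruence of~$J$.

Let $B_0$ and $\beta_0$ be as in~(C), and let $I_0\subseteq I$ be the ideal of~$\beta_0$. Every element of~$B$ acts on~$I$ in the same way as some element of~$B_0$. So $I_0$ is an ideal of~$B$, and since it generates~$I$, we have $I_0=I$. Thus every nonzero ideal below~$I$ is contained in~$I_0$, which proves~(C).
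\end{proof}

\section{Local liftings}\label{S:local}

Our goal in this section is the following local-to-global theorem.

\begin{theorem}\label{T:extend}
Let $M$ be an algebra with $m$ elements, whose basic operations have arity at most~$a$, and assume that $\cV=\Var M$ is congruence-modular. Let $\cW$ be an $f$-controlled variety. Put
\[
r=m^f,\qquad k=2r+a+4.
\]
If $\cC_k$ has a lifting by finite algebras of~$\cW$, then $\Conc\cV\subseteq\Conc\cW$.
\end{theorem}

Throughout the section we keep this notation and we fix a lifting $\Phi$ of~$\cC_k$ by finite algebras of~$\cW$. We can assume that $F=F(k)$ belongs to~$\cC_k$. We denote its free generators by $v_0,\dots,v_{k-1}$ and we put $D=\Phi(F)$.

Let $A\in\cV_*$ be finite. The letter~$h$, possibly with decorations, will denote an arrow $F\to A$, and the letter~$g$ an endomorphism of~$F$ in~$\cV_*$. As $F$ is free, any $k$ elements of~$A$ lie in the range of some~$h$. Moreover, if $\rng h'\subseteq\rng h$, then $h'=hg$ for some~$g$.

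\begin{definition}
A \emph{local lifting} of~$A$ is a finite algebra $B\in\cW$, together with a homomorphism $\iota_h\colon D\to B$ for each $h\colon F\to A$, such that:
\begin{enumerate}
\item $\iota_{hg}=\iota_h\circ\Phi(g)$, for all $h$ and~$g$.
\item $B$ is generated by the union of the ranges of the maps~$\iota_h$.
\end{enumerate}
\end{definition}

We fix a local lifting $B$ of~$A$ until the end of the proof of Lemma~\ref{L:onto}. The first step is to relate the congruences of~$B$ to those of~$A$.

\begin{lemma}\label{L:flat}
For each $\gamma\in\Con B$ there is a unique $\gamma^\flat\in\Con A$ such that
\begin{equation}\label{E:flat}
\iota_h^{-1}\gamma=(h^{-1}\gamma^\flat)^\Phi,\quad\text{for all }h\colon F\to A.
\end{equation}
\end{lemma}

\begin{proof}
Define $\sigma_h\in\Con F$ by $\sigma_h^\Phi=\iota_h^{-1}\gamma$. It follows from Lemma~\ref{L:basic}(1) that $\sigma_{hg}=g^{-1}\sigma_h$. For $x,y\in A$, let $h_{x,y}$ send $v_0$ to~$x$, $v_1$ to~$y$, and the other generators to~$*$. Put
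\[
\gamma^\flat=\setm{(x,y)\in A^2}{(v_0,v_1)\in\sigma_{h_{x,y}}}.
\]
Let $h\colon F\to A$ and $s,t\in F$. Then $h_{h(s),h(t)}=hg$, where $g$ sends $v_0$ to~$s$, $v_1$ to~$t$, and the other generators to~$*$. Hence $(h(s),h(t))\in\gamma^\flat$ if and only if $(s,t)\in\sigma_h$. That is, $h^{-1}\gamma^\flat=\sigma_h$.

In particular $\gamma^\flat$ restricts to a congruence on the range of each~$h$. As $k\ge\max\set{3,a+1}$, it is an equivalence relation preserved by all basic translations, so it is a congruence. It is unique because each pair of~$A$ lies in the range of some~$h$.
\end{proof}

By \eqref{E:flat}, the map $\gamma\mapsto\gamma^\flat$ preserves meets and the largest element. So it has a left adjoint $\alpha\mapsto\alpha^\sharp$, from $\Con A$ to $\Con B$:
\[
\alpha^\sharp\le\gamma\quad\Longleftrightarrow\quad\alpha\le\gamma^\flat.
\]
This map preserves joins, and $\zero_A^\sharp=\zero_B$. It also follows from \eqref{E:flat} that, for all $h$ and all $s,t\in F$,
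\begin{equation}\label{E:sharp}
\Theta(h(s),h(t))^\sharp=(\Con\iota_h)\bigl(\Theta(s,t)^\Phi\bigr).
\end{equation}
Indeed, a congruence $\gamma$ lies above either side exactly when $(s,t)\in h^{-1}\gamma^\flat$.

Finally, $\one_A^\sharp=\one_B$. To see this, assume that $\gamma^\flat=\one_A$. Then each $\iota_h$ is constant modulo~$\gamma$. If $g_*$ is the constant endomorphism of~$F$, then $\iota_h\circ\Phi(g_*)=\iota_{hg_*}$ does not depend on~$h$, so all these constants are equal. Thus $B/\gamma$ is generated by a one-element subalgebra, that is, $\gamma=\one_B$.

The next lemma says that a small quotient of~$B$ is covered by a single map~$\iota_h$, which depends on few elements of~$A$.

\begin{lemma}\label{L:small}
Let $\theta\in\Con B$ with $\card(B/\theta)\le f$. There is a subset $R$ of~$A$, with at most $r$ elements, such that $\iota_h(D)$ meets every $\theta$-class whenever $R\subseteq\rng h$.
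\end{lemma}

\begin{proof}
Put $\alpha=\theta^\flat$. For each~$h$, the algebra $D/\iota_h^{-1}\theta$ embeds into $B/\theta$, so its congruence lattice has height less than~$f$. By \eqref{E:flat} this lattice is isomorphic to $\Con(F/h^{-1}\alpha)$. It follows from Theorem~\ref{T:FM}(1) that $F/h^{-1}\alpha$ has at most $r$ elements. As $k>r$, we deduce that $\card(A/\alpha)\le r$. Let $R$ be a set of representatives for the $\alpha$-classes.

By \eqref{E:flat} and Lemma~\ref{L:basic}(2), the following implication holds:
\begin{equation}\label{E:agree}
hg,\,hg'\text{ agree modulo }\alpha\quad\Longrightarrow\quad\iota_{hg},\,\iota_{hg'}\text{ agree modulo }\theta.
\end{equation}

Let $h_1\colon F\to A$ be arbitrary. Choose $g$ that sends each generator to a generator with the same image in $A/\alpha$, and that takes at most $r$ values on the generators. By \eqref{E:agree}, $\iota_{h_1}$ and $\iota_{h_1g}$ agree modulo~$\theta$.

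Let $h_2$ send each $v_i$ to the element of~$R$ in the $\alpha$-class of $h_1g(v_i)$. As $k\ge2r$, the ranges of $h_1g$ and $h_2$ are both contained in the range of a single arrow $h_3\colon F\to A$. Hence both arrows factor through~$h_3$, and \eqref{E:agree} shows that $\iota_{h_1g}$ and $\iota_{h_2}$ agree modulo~$\theta$.

If $R\subseteq\rng h$, then $h_2$ factors through~$h$, thus $\iota_{h_2}(D)\subseteq\iota_h(D)$. So the image of $\iota_h(D)$ in $B/\theta$ contains the image of $\iota_{h_1}(D)$, for every~$h_1$. It is a subalgebra and these images generate $B/\theta$, hence it is all of $B/\theta$.
\end{proof}

The assumption that $\cW$ is controlled is used only in the following lemma.

\begin{lemma}\label{L:key}
Let $\beta\in\Con A$ and $\kappa,\gamma\in\Con B$. If $\kappa<\gamma\le\beta^\sharp$ and $\hgt[\kappa,\beta^\sharp]\le2$, then
\[
\gamma^\flat\wedge(\beta\vee\kappa^\flat)>\kappa^\flat.
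\]
\end{lemma}

\begin{proof}
As $(\kappa^\flat)^\sharp\le\kappa\le\beta^\sharp$, replacing $\beta$ by $\beta\vee\kappa^\flat$ does not change~$\beta^\sharp$. So we can assume that $\kappa^\flat\le\beta$.

Apply Definition~\ref{D:control} to the algebra $B/\kappa$ and its congruence $\beta^\sharp/\kappa$. We obtain a congruence $\theta/\kappa$, where $\kappa\le\theta$ and $\card(B/\theta)\le f$. Let $R$ be given by Lemma~\ref{L:small}.

The congruence $\beta^\sharp$ is the join of the congruences $\Theta(x,y)^\sharp$, for $(x,y)\in\beta$. As $\hgt[\kappa,\beta^\sharp]\le2$, there are $(x_0,y_0),(x_1,y_1)\in\beta$ such that
\begin{equation}\label{E:twopairs}
\beta^\sharp=\kappa\vee\Theta(x_0,y_0)^\sharp\vee\Theta(x_1,y_1)^\sharp.
\end{equation}
Choose $h$ whose range contains $R\cup\set{x_0,y_0,x_1,y_1}$. Let $j\colon D\to B/\kappa$ be the composite of $\iota_h$ with the canonical projection, and put $B_0=j(D)$. This subalgebra meets every class of $\theta/\kappa$.

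By \eqref{E:flat}, the kernel of~$j$ is $(h^{-1}\kappa^\flat)^\Phi$, which is contained in $(h^{-1}\beta)^\Phi$. So the image $\beta_0$ of $(h^{-1}\beta)^\Phi$ under~$j$ is a congruence of~$B_0$. It is contained in $\beta^\sharp/\kappa$, because $\beta\le(\beta^\sharp)^\flat$. It generates $\beta^\sharp/\kappa$, by \eqref{E:sharp} and \eqref{E:twopairs}.

By condition~(C), the relations $\beta_0$ and $\gamma/\kappa$ share a pair of distinct elements. Taking inverse images under~$j$, we obtain
\[
(h^{-1}\beta)^\Phi\wedge(h^{-1}\gamma^\flat)^\Phi>(h^{-1}\kappa^\flat)^\Phi.
\]
Hence $\beta\wedge\gamma^\flat\ne\kappa^\flat$. As both $\beta$ and $\gamma^\flat$ contain $\kappa^\flat$, the conclusion follows.
\end{proof}

We can now show that a local lifting has no unwanted congruence.

\begin{lemma}\label{L:onto}
The following statements hold:
\begin{enumerate}
\item If $\alpha\prec\beta$ in $\Con A$, then either $\alpha^\sharp=\beta^\sharp$ or $\alpha^\sharp\prec\beta^\sharp$.
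\item The map $\alpha\mapsto\alpha^\sharp$ from $\Con A$ to $\Con B$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there are $\kappa,\gamma\in\Con B$ such that $\alpha^\sharp\le\kappa\prec\gamma\prec\beta^\sharp$. Then $\alpha\le\kappa^\flat$ and $\beta\not\le\kappa^\flat$, so $\beta\wedge\kappa^\flat=\alpha$. As $\Con A$ is modular, $\beta\vee\kappa^\flat$ covers~$\kappa^\flat$. Lemma~\ref{L:key} now gives $\beta\le\gamma^\flat$, that is, $\beta^\sharp\le\gamma$, a contradiction.

(2) Denote by $K$ the range of the map, and assume that $K\ne\Con B$. As $\zero_B\in K$, some element of~$K$ has an upper cover outside~$K$. Let $\kappa$ be maximal with this property, and let $\gamma\notin K$ cover~$\kappa$.

Write $\kappa=\alpha^\sharp$. Applying (1) along a maximal chain from $\alpha$ to~$\one_A$, and using $\one_A^\sharp=\one_B\ne\kappa$, we find $\kappa'\in K$ that covers~$\kappa$. Since $\kappa'\ne\gamma$, the congruence $\kappa'\vee\gamma$ covers~$\kappa'$. By the maximality of~$\kappa$, it is equal to $\beta^\sharp$ for some $\beta\in\Con A$.

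The interval $[\kappa,\beta^\sharp]$ has height two, so $\gamma^\flat>\kappa^\flat$ by Lemma~\ref{L:key}. Hence $(\gamma^\flat)^\sharp\not\le\kappa$. However, $\kappa=\alpha^\sharp\le(\gamma^\flat)^\sharp\le\gamma$. It follows that $\gamma=(\gamma^\flat)^\sharp$ belongs to~$K$, a contradiction.
\end{proof}

It remains to construct local liftings in which no congruence of~$A$ is lost. For a finite $A\in\cV_*$, let $P(A)$ be the product of the algebras $\Phi(C)$, indexed by all arrows $\varphi\colon A\to C$ with $C\in\cC_k$. It is a finite member of~$\cW$. Put
\[
\iota_h\colon D\to P(A),\qquad d\mapsto\bigl(\Phi(\varphi h)(d)\bigr)_\varphi,
\]
and let $L(A)$ be the subalgebra generated by the ranges of these maps. Then $L(A)$ is a local lifting of~$A$.

Let $u\colon A\to A'$ be an arrow between finite members of~$\cV_*$. The homomorphism $P(A)\to P(A')$, $(p_\varphi)_\varphi\mapsto(p_{\varphi'u})_{\varphi'}$ sends $\iota_h(d)$ to $\iota_{uh}(d)$. So it restricts to a homomorphism $L(u)\colon L(A)\to L(A')$, and $L$ is a functor. Moreover,
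\begin{equation}\label{E:Lnatural}
(\Con L(u))(\alpha^\sharp)=\bigl((\Con u)(\alpha)\bigr)^\sharp,\quad\text{for all }\alpha\in\Con A.
\end{equation}
For principal congruences this follows from \eqref{E:sharp}, and both sides preserve joins.

\begin{lemma}\label{L:iso}
Let $Y$ be a finite set and put $A=F(Y)$. The map $\alpha\mapsto\alpha^\sharp$ is an isomorphism from $\Con A$ onto $\Con L(A)$.
\end{lemma}

\begin{proof}
Put $B=L(A)$. Let $\alpha\in\Con A$ with $\card(A/\alpha)\le m$. As $m\le k$, there is an arrow $\varphi\colon A\to C$ with $C\in\cC_k$ and kernel~$\alpha$. Let $\kappa$ be the kernel of the projection of~$B$ on the coordinate~$\varphi$. By Lemma~\ref{L:basic}(1),
\[
\iota_h^{-1}\kappa=\ker\Phi(\varphi h)=(h^{-1}\alpha)^\Phi,\quad\text{for all }h.
\]
So $\kappa^\flat=\alpha$, hence $\alpha\le(\alpha^\sharp)^\flat\le\kappa^\flat=\alpha$. Thus $\sharp$ is one-to-one on the congruences with at most $m$ classes.

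As $A$ is free in $\Var M$, there are congruences $\theta_1,\dots,\theta_t$ of~$A$, each with at most $m$ classes, whose meet is~$\zero_A$. Put $\eta_0=\one_A$ and $\lambda_0=\one_B$, and for $1\le i\le t$ put
\[
\eta_i=\theta_1\wedge\dots\wedge\theta_i,\qquad\lambda_i=\theta_1^\sharp\wedge\dots\wedge\theta_i^\sharp.
\]
Notice that $\eta_i^\sharp\le\lambda_i$. Both congruence lattices are modular and $\sharp$ is one-to-one above~$\theta_i$, therefore
\begin{align*}
\hgt[\lambda_i,\lambda_{i-1}]&=\hgt[\theta_i^\sharp,\theta_i^\sharp\vee\lambda_{i-1}]
\ge\hgt[\theta_i^\sharp,(\theta_i\vee\eta_{i-1})^\sharp]\\
&\ge\hgt[\theta_i,\theta_i\vee\eta_{i-1}]=\hgt[\eta_i,\eta_{i-1}].
\end{align*}
Summing over~$i$, we see that the height of $\Con B$ is at least that of $\Con A$.

By Lemma~\ref{L:onto}(1), the map $\sharp$ sends each maximal chain of $\Con A$ onto a maximal chain of $\Con B$. The inequality between the heights shows that it identifies no two elements of that chain. So $\alpha<\beta$ implies $\alpha^\sharp<\beta^\sharp$. As $\sharp$ preserves joins, it is an order-embedding. It is surjective by Lemma~\ref{L:onto}(2).
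\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:extend}}]
Let $A\in\cV$. There is a set~$X$ such that $A$ is a quotient of $F(X)$. Let $B\in\cW$ be the directed colimit of the algebras $L(F(Y))$, where $Y$ ranges over the finite subsets of~$X$. As $\Conc$ preserves directed colimits, Lemma~\ref{L:iso} and \eqref{E:Lnatural} give $\Conc B\cong\Conc F(X)$, hence $\Con B\cong\Con F(X)$.

The lattice $\Con A$ is isomorphic to a principal filter of $\Con F(X)$. The corresponding principal filter of $\Con B$ is the congruence lattice of a quotient of~$B$. Therefore $\Conc A\in\Conc\cW$.
\end{proof}

\section{A finite criterion}\label{S:algo}

Combining the two parts, we obtain a complete answer to $\mathbf{(Q1)}$ for controlled targets.

\begin{theorem}\label{T:criterion}
Let $M$ and $N$ be finite algebras of finite similarity types, with $m$ and~$n$ elements respectively. Put $\cV=\Var M$ and $\cW=\Var N$, and assume that $\cW$ is $f$-controlled. Put $k=2m^f+a+4$, where $a$ bounds the arities of the basic operations of~$M$. The following statements are equivalent:
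\begin{enumerate}
\item $\Conc\cV\subseteq\Conc\cW$.
\item The category $\cV_*$ has a lifting in~$\cW$.
\item The variety $\cV$ is congruence-modular, and the finite category $\cC_k$ has a lifting $\Phi$ in~$\cW$ such that $\card\Phi(C)\le n^{\card C}$ for each $C\in\cC_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:FM}(1), $\cW$ is congruence-proper, so (1) and~(2) are equivalent by Theorem~\ref{T:functor}.

Assume (2). Every congruence lattice in~$\cV$ is isomorphic to one in~$\cW$, so it is modular. Restrict the lifting to~$\cC_k$. The lattice $\Con\Phi(C)\cong\Con C$ has height less than $\card C$, so the bound on $\card\Phi(C)$ follows from Theorem~\ref{T:FM}(1). This proves~(3).

Finally, (3) implies (1) by Theorem~\ref{T:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:decide}}]
Put $n=\card N$. The variety $\Var N$ is $f$-controlled for
\[
f=\max\set{s(n)^2,\,n^{4n^2}}.
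\]
In case~(1) this follows from Theorem~\ref{T:FM}(2) and Lemma~\ref{L:control1}, and in case~(2) from Lemma~\ref{L:control2}. Thus we can compute the integer~$k$ of Theorem~\ref{T:criterion}, and it suffices to decide statement~(3) of that theorem.

The finitely generated free algebras of $\Var M$ and $\Var N$ are finite and computable. By Day's Theorem \cite{Day}, $\Var M$ is congruence-modular if and only if its free algebra on four generators has a modular congruence lattice, which can be tested. The category $\cC_k$ can be computed from $F(k)$.

There are finitely many ways to choose algebras $\Phi(C)$ of the type of~$N$ within the given size bounds, maps $\Phi(u)$, and bijections $\Con C\to\Con\Phi(C)$. For each choice we can check whether it defines a functor and a natural equivalence. We can also check whether $\Phi(C)\in\Var N$, since this holds if and only if $\Phi(C)$ is a homomorphic image of the free algebra of $\Var N$ on $\card\Phi(C)$ generators.
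\end{proof}

\begin{corollary}
Consider the finite algebras of finite similarity type that generate a congruence-distributive variety, together with the finite groups, associative rings, Lie rings, and modules over finite rings. It is decidable whether two such algebras generate varieties with the same congruence lattices, up to isomorphism.
\end{corollary}

\begin{remark}
Two questions are not settled here. First, we do not know whether Theorem~\ref{T:decide} holds for every $N$ that generates a congruence-modular variety, for example for every finite loop. Theorem~\ref{T:functor} applies to such an~$N$, but our proof of Lemma~\ref{L:key} needs the variety to be controlled. Second, the algorithm tells whether the critical point is $\infty$ or at most~$\aleph_2$; in the latter case it does not compute its value.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Day}
A. Day, \emph{A characterization of modularity for congruence lattices of algebras}, Canad. Math. Bull. \textbf{12} (1969), 167--173.

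\bibitem{EHMR}
P. Erd\H{o}s, A. Hajnal, A. M\'at\'e, and R. Rado, ``Combinatorial Set Theory: Partition Relations for Cardinals'', North-Holland, Amsterdam, 1984.

\bibitem{FM}
R. Freese and R. McKenzie, ``Commutator Theory for Congruence Modular Varieties'', London Math. Soc. Lecture Note Ser. \textbf{125}, Cambridge University Press, 1987.

\bibitem{G1}
P. Gillibert, \emph{Critical points of pairs of varieties of algebras}, Internat. J. Algebra Comput. \textbf{19} (2009), 1--40.

\bibitem{G3}
P. Gillibert, \emph{Categories of partial algebras for critical points between varieties of algebras}, arXiv:1012.1949.

\bibitem{G4}
P. Gillibert, \emph{The possible values of critical points between varieties of lattices}, J. Algebra \textbf{362} (2012), 30--55.

\bibitem{G5}
P. Gillibert, \emph{The possible values of critical points between strongly congruence-proper varieties of algebras}, Adv. Math. \textbf{257} (2014), 546--566.

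\bibitem{GiWe}
P. Gillibert and F. Wehrung, ``From Objects to Diagrams for Ranges of Functors'', Lecture Notes in Math. \textbf{2029}, Springer, 2011.

\bibitem{HajMat}
A. Hajnal and A. M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, Amsterdam, 1975, 347--379.

\bibitem{Jons}
B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{Plos}
M. Plo\v{s}\v{c}ica, \emph{Separation properties in congruence lattices of lattices}, Colloq. Math. \textbf{83} (2000), 71--84.

\bibitem{Pudl}
P. Pudl\'ak, \emph{On congruence lattices of lattices}, Algebra Universalis \textbf{20} (1985), 96--114.

\bibitem{CLPSurv}
J. T\r{u}ma and F. Wehrung, \emph{A survey of recent results on congruence lattices of lattices}, Algebra Universalis \textbf{48} (2002), 439--471.

\bibitem{CLP}
F. Wehrung, \emph{A solution to Dilworth's congruence lattice problem}, Adv. Math. \textbf{216} (2007), 610--625.

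\end{thebibliography}

\end{document}
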